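\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nwcz}{nw_{cz}}

\begin{document}

\begin{frontmatter}
\title{Boundaries and the weight of compact convex sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Reznichenko's estimate $w(K)\le\nwcz(B)$ for a boundary $B$ of a compact convex set $K$. We also prove its two main consequences: $K$ is metrizable when $B$ has a countable network, and $w(K)=nw(B)$ when $B$ is a Lindel\"of $\Sigma$-space. The analytic part of the argument, which previously rested on Simons' inequality, is reduced to the intermediate value theorem.
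\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $K$ be a compact convex set and let $B$ be a boundary of $K$, that is, a subset on which every continuous affine function attains its maximum over $K$. The basic example is the set of extreme points, and Haydon \cite{Haydon} showed that a countable network for this set forces $K$ to be metrizable.

For general boundaries, the weight $w(K)$ may exceed both the network weight $nw(B)$ \cite[Example 5.3]{KS} and the weight $w(B)$ \cite[Example 1]{R}. Spurn\'y obtained $w(K)=w(B)$ for Lindel\"of boundaries and raised the following question (see the account in \cite[Section 1]{R}).

\begin{problem}[Spurn\'y]\label{q:1}
Does every Lindel\"of boundary $B$ of a compact convex set $K$ satisfy $nw(B)=w(K)$?
\end{problem}

Reznichenko \cite{R} approached the problem through \emph{$cz$-networks}. These are families of subsets of a space such that each cozero set is the union of a countable subfamily. Write $\nwcz(B)$ for the least size of such a family in $B$. His main result \cite[Theorems 10--12]{R} says that, for every boundary $B$ of $K$,
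\begin{enumerate}
\item $w(K)\le\nwcz(B)$;
\item if $B$ is a Lindel\"of $\Sigma$-space, then $w(K)=nw(B)$;
\item if $B$ has a countable network, then $K$ is metrizable.
\end{enumerate}
This note gives a simpler proof of all three statements (Theorems \ref{t:1} and \ref{t:2}). It uses only the separation of points by continuous affine functions, the intermediate value theorem and, for (2), the Stone--Weierstrass theorem.

The plan of approximating affine functions on $B$ by sequences from a small set comes from \cite{R}. There the set is obtained from an auxiliary topology on a function space; here it is chosen directly. The main savings are in the other two steps.

To pass from $B$ to $K$, the proof in \cite{R} quotes the Rainwater--Simons theorem \cite{Rainwater,Simons}. That theorem is usually derived from Simons' inequality \cite{Simons,Oja} or from the $(I)$-generation theorem of Fonf and Lindenstrauss \cite{FL}; see \cite{Hardtke} for an overview. We prove it in a few lines (Lemma \ref{l:1}). The idea of evaluating a series at a point where its sum is maximal goes back to James and Simons. In \cite{Simons,Oja} the coefficients of the series are fixed in advance, and the terms are found by successive approximate minimizations over sets of convex combinations. We keep the given terms and choose the coefficients so that the partial sums have prescribed maxima. No minimization or error estimate is then needed. I have not seen this choice of coefficients elsewhere.

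To obtain (2), the proof in \cite{R} represents $B$ as an image of a Lindel\"of $p$-space of weight $nw(B)$. It relies on theorems about diagonals of perfect maps and about the $i$-weight of Lindel\"of $p$-spaces and $\Sigma$-spaces. We write down a $cz$-network of $B$ instead (Proposition \ref{p:1}). Combining the Stone--Weierstrass theorem with a compact cover, as we do there, is a familiar device of $C_p$-theory; see \cite{Arh} for that subject.

Section \ref{s:2} fixes the terminology. Section \ref{s:3} treats Lindel\"of $\Sigma$-spaces and is needed only for (2). The main theorem is proved in Section \ref{s:4}. Section \ref{s:5}, which is not part of the proof, discusses when the estimate (1) is an equality.

\section{Definitions, notation and preliminaries}\label{s:2}

All spaces are Tychonoff, all functions are real-valued, and $\N=\{1,2,\dots\}$. Countable sets may be finite or empty. The invariants $w$, $nw$ and $\nwcz$ are taken to be at least $\omega$.

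A \emph{network} of a space $X$ is a family of subsets such that every open set is the union of a subfamily. A \emph{cozero set} is a set $\{f>0\}$ with $f\in C(X)$. The preimage of an open interval under a continuous function is a cozero set. Cozero sets form a base, so every $cz$-network is a network and $nw(X)\le\nwcz(X)$.

A space $X$ is a \emph{Lindel\"of $\Sigma$-space} if there are a space $Z$, a continuous surjection $\varphi\colon Z\to X$, and a closed continuous map $\pi$ with compact fibres from $Z$ onto a second countable space $M$. We use only the following standard consequence.
\begin{itemize}
\item[$(\Sigma)$] There are a countable family $\cC$ of subsets of $X$ and a cover of $X$ by compact sets such that, whenever $L$ belongs to the cover and $V\supset L$ is open, $L\subset C\subset V$ for some $C\in\cC$.
\end{itemize}
Indeed, take the compact sets $L=\varphi(\pi^{-1}(m))$ with $m\in M$, and the sets $C=\varphi(\pi^{-1}(W))$ with $W$ in a countable base of $M$. Given $L\subset V$, choose $W\ni m$ disjoint from the closed set $\pi(Z\setminus\varphi^{-1}(V))$.

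The Stone--Weierstrass theorem is used in the following form. If $F\subset C(X)$ separates the points of $X$ and $L\subset X$ is compact, then every $f\in C(X)$ is a uniform limit on $L$ of polynomials in members of $F$ with rational coefficients (constant terms allowed).

A \emph{compact convex set} $K$ is a nonempty compact convex subset of a Hausdorff locally convex space. The space $\cA(K)$ of continuous affine functions on $K$ contains the constants and is closed under uniform limits. Put $\cA_1(K)=\{f\in\cA(K):|f|\le1\}$. By the Hahn--Banach theorem, $\cA_1(K)$ separates the points of $K$. A set $B\subset K$ is a \emph{boundary} if for each $f\in\cA(K)$ there is $b\in B$ with $f(b)=\max_K f$.

\section{$cz$-networks of Lindel\"of $\Sigma$-spaces}\label{s:3}

\begin{proposition}[{\cite[Theorem 1(6)]{R}}]\label{p:1}
If $X$ is a Lindel\"of $\Sigma$-space, then $\nwcz(X)=nw(X)$.
\end{proposition}

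\begin{proof}
Fix a network of size at most $\tau=nw(X)$. For each pair of its members choose, if possible, a continuous function that is negative on the first and positive on the second. Since $X$ is Tychonoff, the chosen functions separate points. Let $\cD$ be the set of polynomials in them with rational coefficients, and take $\cC$ from $(\Sigma)$. We show that the sets
\[
C\cap\{d>0\},\qquad C\in\cC,\ d\in\cD,
\]
of which there are at most $\tau$, form a $cz$-network.

Let $U=\{f>0\}$ with $f\in C(X)$. For $C\in\cC$ and $n\in\N$ choose, if possible, one $d\in\cD$ with
\begin{equation}\label{e:1}
f-\tfrac1n<d<f
\end{equation}
on $C$, and put $N_{C,n}=C\cap\{d>0\}$. These countably many sets lie in $U$.

To see that they cover $U$, let $f(x)>1/n$ and let $L\ni x$ be a compact set from $(\Sigma)$. By the Stone--Weierstrass theorem, some $d\in\cD$ satisfies \eqref{e:1} on $L$. The set where \eqref{e:1} holds is open, so it contains some $C\in\cC$ with $L\subset C$. Hence $N_{C,n}$ is defined. Whichever function was chosen for the pair $(C,n)$, its value at $x$ exceeds $f(x)-1/n>0$. Thus $x\in N_{C,n}$.
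\end{proof}

\section{The weight of compact convex sets and series of affine functions}\label{s:4}

\begin{lemma}[Rainwater--Simons]\label{l:1}
Let $B$ be a boundary of a compact convex set $K$. If a uniformly bounded sequence $(v_n)$ in $\cA(K)$ tends to $0$ at every point of $B$, then it tends to $0$ at every point of $K$.
\end{lemma}

\begin{proof}
Suppose that $v_n(z)\not\to0$ for some $z\in K$. After passing to a subsequence and multiplying by a nonzero constant, we have $v_n(z)\ge2$ for all $n$. Put $u_n=v_n-1$. Then $u_n(z)\ge1$, and $u_n\to-1$ pointwise on $B$.

Starting from $h_0=0$, define $h_n=h_{n-1}+t_nu_n$, with $t_n>0$ chosen so that
\[
\max_K h_n=1-2^{-n}.
\]
Such a $t_n$ exists by the intermediate value theorem: the continuous function $t\mapsto\max_K(h_{n-1}+tu_n)$ equals $1-2^{-(n-1)}$ at $t=0$ and is at least $h_{n-1}(z)+t$ for $t>0$.

Since $t_1+\dots+t_n\le h_n(z)<1$, the sequence $(h_n)$ converges uniformly to some $h\in\cA(K)$, and $\max_K h=1$. Take $b\in B$ with $h(b)=1$. There is $m$ such that $u_n(b)<0$ for all $n>m$. Then $h(b)\le h_m(b)<1$, a contradiction.
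\end{proof}

\begin{theorem}[{\cite[Theorem 10]{R}}]\label{t:1}
If $B$ is a boundary of a compact convex set $K$, then $w(K)\le\nwcz(B)$.
\end{theorem}

\begin{proof}
Let $\cN$ be a $cz$-network of $B$ of size at most $\tau=\nwcz(B)$, and let $\cI$ be the set of open intervals with rational endpoints. For each finite set $p\subset\cN\times\cI$ choose, if possible, a function $g_p\in\cA_1(K)$ such that
\[
g_p(N)\subset I\quad\text{for all }(N,I)\in p.
\]
The set $S$ of chosen functions has size at most $\tau$. It suffices to show that $S$ separates the points of $K$, for then the compact space $K$ embeds in $[-1,1]^S$.

Let $x\ne y$ in $K$, and take $f\in\cA_1(K)$ with $f(x)\ne f(y)$. For each $I\in\cI$, write the cozero set $B\cap f^{-1}(I)$ as a union of countably many sets $N\in\cN$. List all the resulting pairs $(N,I)$ as $(N_k,I_k)$, $k\in\N$. For $p=\{(N_k,I_k):k\le n\}$ the function $g_p$ is defined, because $f$ itself meets the requirement. Call it $g_n$.

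If $b\in B$ and $f(b)\in I\in\cI$, then $b\in N_k$ and $I=I_k$ for some $k$, so $g_n(b)\in I$ for all $n\ge k$. Thus $g_n\to f$ pointwise on $B$. By Lemma \ref{l:1}, applied to $g_n-f$, the same holds on $K$. Hence $g_n(x)\ne g_n(y)$ for large $n$.
\end{proof}

The remaining statements follow at once.

\begin{theorem}[{\cite[Theorems 11 and 12]{R}}]\label{t:2}
Let $B$ be a boundary of a compact convex set $K$. If $B$ has a countable network, then $K$ is metrizable. If $B$ is a Lindel\"of $\Sigma$-space, then $w(K)=nw(B)$.
\end{theorem}

\begin{proof}
A countable network is a $cz$-network. So in the first case Theorem \ref{t:1} gives $w(K)=\omega$, and $K$ is metrizable. In the second case, Theorem \ref{t:1} and Proposition \ref{p:1} give
\[
w(K)\le\nwcz(B)=nw(B)\le w(K).\qedhere
\]
\end{proof}

\section{Examples and questions}\label{s:5}

The inequality in Theorem \ref{t:1} can be strict, even for the set of extreme points.

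\begin{example}\label{x:1}
Let $|\Gamma|=\cc=2^\omega$, and let $K$ be the unit ball of $\ell_1(\Gamma)=c_0(\Gamma)^*$ with the weak$^*$ topology. Its extreme points form a discrete boundary $B=\{\pm e_\gamma:\gamma\in\Gamma\}$. Since $B\subset K\subset[-1,1]^\Gamma$, we have $w(K)=\cc$. All $2^{\cc}$ subsets of $B$ are cozero sets of $B$, whereas a family of size $\cc$ has only $\cc$ countable subfamilies. Hence $\nwcz(B)>w(K)$.

In particular, the reverse inequality $\nwcz(B)\le w(K)$, stated in \cite[Theorem 15(2)]{R}, needs an additional hypothesis. This does not affect the main results of \cite{R}.
\end{example}

\begin{remark}
Theorem \ref{t:1} becomes an equality if only the cozero sets used in its proof are taken into account. For every boundary $B$, the weight $w(K)$ is the least infinite $\tau$ with the following property: there is a family of at most $\tau$ subsets of $B$ such that each set $B\cap f^{-1}(I)$, with $f\in\cA_1(K)$ and $I\in\cI$, is the union of a countable subfamily. The proof of Theorem \ref{t:1} gives $w(K)\le\tau$. Conversely, the traces on $B$ of a base of $K$ form such a family, because each $f^{-1}(I)$ is open and $\sigma$-compact.
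\end{remark}

If $B$ is Lindel\"of, then so are its cozero sets, and every base of $B$ is a $cz$-network. Theorem \ref{t:1} then gives
\[
w(K)\le\nwcz(B)\le w(B)\le w(K),
\]
which recovers Spurn\'y's equality $w(K)=w(B)$. Problem \ref{q:1} is therefore equivalent to the following case of \cite[Problem 3(2)]{R}, which is not settled here.

\begin{problem}
Is $\nwcz(B)=nw(B)$ whenever $B$ is a Lindel\"of boundary of a compact convex set?
\end{problem}

\end{document}
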